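\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclremarks}[theorem]{Concluding Remarks}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\Box$\medskip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rsupp}{rsupp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\FE}{\mathcal{F}(E)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Canonical Models for Completely Non-Unitary Representations of Tensor and Hardy Algebras}
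\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The aim of this paper is to free the model theory of Muhly and Solel \cite{MS05} from its hypothesis of complete non-coisometry, and to determine exactly how much of a representation is then recorded by its characteristic function. Let $E$ be a $W^*$-correspondence over a $W^*$-algebra $M$. The main theorem of \cite{MS05} says that the characteristic function gives a bijection between the equivalence classes of completely non-coisometric (c.n.c.) representations of $E$ and the isomorphism classes of characteristic functions that are both pure and predictable. For a single contraction, Sz.-Nagy and Foia\c{s} \cite{SNF70} obtain more: all completely non-unitary (c.n.u.) contractions on one side, and all pure functions on the other. The question of a c.n.u.\ theory for correspondences was raised in \cite[Remark 7.16]{MS04}.

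We shall classify the c.n.u.\ representations of $E$, and count those that have any given characteristic function. The count is expressed through three central projections of $M$. The first, $q$, depends only on $E$. The second, $z$, measures the failure of a pure function $\Theta$ to be predictable. The third, $\hat z$, is obtained by propagating $z$ along $E$. Under the usual separability assumptions, our main result, Theorem \ref{main}, asserts that the number of inequivalent c.n.u.\ representations with characteristic function $\Theta$ is
\[
\begin{cases}
0 & \text{if } z\not\leq q,\\
1 & \text{if } z\leq q \text{ and the left action } M\to\cL(\hat zEq) \text{ is surjective},\\
2^{\aleph_0} & \text{in every other case.}
\end{cases}
\]
The numbers are the same if one counts only the representations that extend ultraweakly continuously to the Hardy algebra $H^\infty(E)$. The theorem of \cite{MS05} is the case $z=0$, and that of Sz.-Nagy and Foia\c{s} is the case $M=E=\mathbb{C}$.

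Two further lines of work lie behind ours. The first concerns row contractions, where $M=\mathbb{C}$ and $E=\mathbb{C}^d$. Here the c.n.c.\ theory is due to Popescu \cite{P89}; for recent developments, also under the c.n.c.\ hypothesis, see \cite{HM26,MaSa26}. The closest predecessor of this paper is the memoir of Ball and Vinnikov \cite{BV05}. They studied the extensions of a row isometry to a row unitary, and they classified c.n.u.\ row contractions by the characteristic function together with a Cuntz weight that extends its defect. The idea of supplementing $\Theta$ in this way is theirs. For $E=\mathbb{C}^d$, Theorem \ref{model} below is their theorem in other language, and in that case we make no claim to the existence or the non-uniqueness of the supplement.

The second line concerns unitary extensions of representations of correspondences. Muhly and Solel constructed coisometric extensions inductively in \cite[Section 5]{MS98}. For endomorphisms they explained in \cite{MS06} how non-uniqueness enters at each step, and how a completely positive map can be used to select an extension. Skalski and Zacharias \cite[Section 5]{SZ08} gave a criterion for an isometric representation of a $C^*$-correspondence to have a unitary extension. Our condition $z\leq q$ is a $W^*$-counterpart of such a criterion. Our surjectivity condition says that $\hat zEq$ is a Hilbert bimodule, and so it is akin to Kakariadis's theorem \cite{K13} that a tensor algebra is Dirichlet exactly when its correspondence is a Hilbert bimodule.

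To go beyond these results two things are needed. One is a description of \emph{all} the unitary extensions by parameters that can be chosen freely. The other is a way to tell the resulting representations apart. The latter is a real issue, because $\Theta$ may have a large group of automorphisms, and this group identifies different extensions. We must therefore count its orbits, which we do with the help of the comparison theory of projections.

Section 2 collects the background. In Section 3 we construct the models, and in Section 4 we parametrize them by choice sequences. Section 5 contains the count. In Section 6 we work out what it says for factors, analytic crossed products and graphs.

\section{Preliminaries}

\subsection{Correspondences and Modules}

Throughout, $E$ is a $W^*$-correspondence over $M$, that is, a self-dual right Hilbert $M$-module with a unital normal $*$-homomorphism $\varphi:M\to\cL(E)$. We assume that $M$ has separable predual, that $E$ is countably generated as a self-dual module, and that Hilbert spaces are separable. (Separability is not used in Section 3.) Inner products are linear in the second variable. For central projections $p,p'\in M$ we write $pEp'$ for $\varphi(p)Ep'$, and we keep the letter $\varphi$ for the left action on it. If $F$ is a Hilbert $W^*$-module over $M$, then $\rsupp F$ is the smallest central projection $p$ with $F=Fp$. For $\xi,\eta\in F$, $\theta_{\xi,\eta}$ is the operator $\zeta\mapsto\xi\langle\eta,\zeta\rangle$.

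A \emph{module} will mean a Hilbert space $N$ with a unital normal representation $\nu_N$ of $M$. Its support, $\supp N$, is the smallest central projection $p$ with $\nu_N(p)=I$. The bounded intertwiners, or \emph{module maps}, from $N$ to $N'$ form the space $\Hom(N,N')$, and $\End(N)=\nu_N(M)'$. We say that $N$ has \emph{infinite multiplicity} if $N\cong N\oplus N\oplus\cdots$. The space $E\otimes N$ is a module under $\varphi(\cdot)\otimes I$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] $\Hom(N,N')\neq0$ if and only if $\supp N\cdot\supp N'\neq0$. If $N'$ has infinite multiplicity and $\supp N\leq\supp N'$, then $N$ embeds isometrically in $N'$. Modules of infinite multiplicity with equal supports are isomorphic.

\item[(F2)] If $\rsupp F\leq\supp N$, then $X\mapsto X\otimes I$ is a faithful normal representation of $\cL(F)$ on $F\otimes N$, and its commutant is $I\otimes\End(N)$ \cite[Theorem 6.23]{R74}.
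\end{enumerate}

For $\xi\in E$ define $L_\xi:N\to E\otimes N$ by $L_\xi h=\xi\otimes h$. Then $L_\xi L_\eta^*=\theta_{\xi,\eta}\otimes I$ and $\nu_N(a)L_\xi^*=L_{\xi a^*}^*$. For a subset $S$ of $E\otimes N$ put
\[
\partial S=\overline{\operatorname{span}}\{L_\xi^*x:\xi\in E,\ x\in S\}.
\]
This is the smallest submodule $N'$ of $N$ such that $S\subseteq E\otimes N'$.

\subsection{Representations and Dilations}

A \emph{representation} of $E$ on a module $H$ means a completely contractive covariant representation $(T,\nu_H)$, and we denote it simply by $T$. To give $T$ is to give a contractive module map $\tilde T:E\otimes H\to H$, the two being related by $T(\xi)=\tilde TL_\xi$ \cite{MS98}. We call $T$ \emph{isometric} or \emph{unitary} if $\tilde T$ is so. Invariant, coinvariant and reducing subspaces are always required to be submodules, and intertwiners to be module maps. We call $T$ \emph{completely non-unitary} (c.n.u.) if it is not unitary on any nonzero reducing subspace.

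Let $\FE=M\oplus E\oplus E^{\otimes2}\oplus\cdots$. The left action of $M$ and the creation operators $T_\xi$ on $\FE$ generate the tensor algebra $\mathcal{T}_+(E)$, whose ultraweak closure in $\cL(\FE)$ is $H^\infty(E)$. Each representation of $E$ integrates to a completely contractive representation of $\mathcal{T}_+(E)$. If this extends to an ultraweakly continuous, completely contractive representation of $H^\infty(E)$, we say that $T$ is \emph{absolutely continuous} (cf.\ \cite{MS11}). An example is the representation $\xi\mapsto T_\xi\otimes I$ on $\FE\otimes N$, which is said to be \emph{induced} by $N$.

Let $V$ be an isometric representation on $K$. A submodule $W$ is \emph{wandering} if $V(\xi_1)\cdots V(\xi_n)W\perp W$ for all $n\geq1$ and all $\xi_i\in E$. The invariant subspace $L_\infty(W)$ that it generates is then identified with $\FE\otimes W$, carrying the induced representation. The Wold decomposition \cite[Theorem 2.9]{MS99} states that $K_0=\ker\tilde V^*$ is wandering and that
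\[
K=L_\infty(K_0)\oplus K_u,\qquad K_u=\bigcap_{n\geq1}\overline{\operatorname{span}}\,V(E)^nK,
\]
where both summands reduce $V$, and $V|K_u$ is unitary. Thus $V$ is induced exactly when $K_u=0$. This property passes to invariant subspaces, and to isometric representations similar to $V$. Note also that an invariant subspace $Y$ on which $V$ is unitary is reducing, because $\tilde V^*Y=E\otimes Y$.

Every representation $T$ on $H$ has a \emph{minimal isometric dilation}. This is an isometric representation $V$ on some $K\supseteq H$ such that $H$ is coinvariant, $V(\xi)^*|H=T(\xi)^*$, and no proper invariant subspace contains $H$. It is unique up to a unitary equivalence fixing $H$ \cite[Section 3]{MS98}. Let $\cD$ and $\cD_*$ be the closed ranges of $I-\tilde T^*\tilde T$ and $I-\tilde T\tilde T^*$. By \cite[Section 3]{MS05} there are canonical identifications $K\ominus H=L_\infty(\cD)$ and $K_0\cong\cD_*$. In particular, $V$ is unitary if $\tilde T$ is a coisometry.

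\subsection{Characteristic Functions}

A \emph{characteristic function} consists of two modules $\cE_1,\cE_2$ and a contraction
\[
\Theta:\FE\otimes\cE_1\to\FE\otimes\cE_2
\]
that intertwines the induced representations. In \cite{MS05} the name is given to the Fourier transform of this operator, which lies in the Hardy algebra of a dual correspondence. Each determines the other, and we shall not distinguish them. An \emph{isomorphism} from $\Theta$ to $\Theta'$ is a pair of unitary module maps $w_i:\cE_i\to\cE_i'$ with $\Theta'(I\otimes w_1)=(I\otimes w_2)\Theta$. One calls $\Theta$ \emph{pure} if $\|P_{\cE_2}\Theta x\|<\|x\|$ for all nonzero $x\in\cE_1$. The characteristic function $\Theta_T$ of a representation $T$ is the restriction to $L_\infty(\cD)$ of the projection onto $L_\infty(K_0)$, regarded as a map from $\FE\otimes\cD$ to $\FE\otimes\cD_*$.

Given $\Theta$, let $\Delta=(I-\Theta^*\Theta)^{1/2}$ and let $R_\Theta$ be the closure of its range. It is shown in \cite[Section 3.6]{MS05} that the formulae
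\[
S_\Theta(\xi)\Delta x=\Delta(T_\xi\otimes I)x,\qquad \xi\in E,
\]
define an isometric representation on the submodule $R_\Theta$. We write its Wold decomposition as
\begin{equation}\label{wold}
R_\Theta=R_\Theta^u\oplus(\FE\otimes W_\Theta),\qquad W_\Theta=\ker\tilde S_\Theta^*,
\end{equation}
and call $W_\Theta$ the \emph{innovation module} of $\Theta$. The function $\Theta$ is \emph{predictable} in the sense of \cite{MS05} precisely when $W_\Theta=0$.

\section{Models for C.N.U. Representations}

We first express minimality and complete non-unitarity in terms of two wandering subspaces.

\begin{lemma}\label{geometry}
Let $V$ be an isometric representation on $K$, let $K_0=\ker\tilde V^*$, and let $D$ be a wandering submodule. Let $T$ be the compression of $V$ to $H=K\ominus L_\infty(D)$.
\begin{enumerate}
\item[(i)] $V$ is a minimal isometric dilation of $T$ if and only if $D\cap K_0=0$.
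\item[(ii)] A subspace $Y$ of $K$ is a reducing subspace for $T$ on which $T$ is unitary if and only if $Y$ reduces $V$ and is orthogonal to $D$ and $K_0$. Hence $T$ is c.n.u.\ if and only if no proper reducing subspace for $V$ contains $D$ and $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The invariant subspace generated by $H$ is reducing, because $H$ is coinvariant and $V(\xi)^*V(\eta)=\nu_K(\langle\xi,\eta\rangle)$. Its orthogonal complement $Y$ lies in $L_\infty(D)$. So $V|Y$ is induced, and $Y=L_\infty(Y\cap K_0)$. A vector in $K_0$ is orthogonal to the range of $\tilde V$. It therefore belongs to $Y$ if and only if it is orthogonal to $H$, and this happens if and only if it belongs to $D$. Thus $Y=L_\infty(D\cap K_0)$.

(ii) Suppose $Y$ reduces $V$ and is orthogonal to $D$ and $K_0$. Then $Y\perp L_\infty(D)$, so $Y\subseteq H$ and $Y$ reduces $T$. Also $T|Y=V|Y$, which is unitary since $Y\cap K_0=0$. Conversely, suppose $Y$ reduces $T$ and $T|Y$ is unitary. Since $P_H\tilde V$ is isometric on $E\otimes Y$, we have $\tilde V=\tilde T$ there. Hence $\tilde V(E\otimes Y)=Y$. So $Y$ reduces $V$ and is orthogonal to $K_0$. It is orthogonal to $D$ because it lies in $H$.
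\end{proof}

Applied to a minimal isometric dilation, (ii) shows that every representation is uniquely the direct sum of a unitary one and a c.n.u.\ one. The unitary summand contributes nothing to the characteristic function.

\begin{definition}
A \emph{completion} of a module $W$ is a unitary representation $U$ on a module $R\supseteq W$ such that $W$ is wandering and no proper reducing subspace contains $W$.
\end{definition}

Let $\Theta$ be a characteristic function and let $U$, acting on $R$, be a completion of $W_\Theta$. By (\ref{wold}) we may regard $R_\Theta$ as a subspace of $R_\Theta^u\oplus R$. Put
\[
K(\Theta,U)=(\FE\otimes\cE_2)\oplus R_\Theta^u\oplus R,
\]
and let $V_{\Theta,U}$ be the direct sum of the induced representation, $S_\Theta|R^u_\Theta$ and $U$. The map $Jx=\Theta x\oplus\Delta x$ is an isometry of $\FE\otimes\cE_1$ into $K(\Theta,U)$, and it intertwines the induced representation with $V_{\Theta,U}$.

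\begin{definition}
The \emph{canonical model} $T_{\Theta,U}$ is the compression of $V_{\Theta,U}$ to
\[
H(\Theta,U)=K(\Theta,U)\ominus J(\FE\otimes\cE_1).
\]
\end{definition}

If $(w_1,w_2)$ is an isomorphism from $\Theta$ to $\Theta'$, then $I\otimes w_1$ restricts to a unitary equivalence of $S_\Theta$ with $S_{\Theta'}$, and so it maps $W_\Theta$ onto $W_{\Theta'}$. We call the pairs $(\Theta,U)$ and $(\Theta',U')$ \emph{isomorphic} if, for some $(w_1,w_2)$, this map $W_\Theta\to W_{\Theta'}$ extends to a unitary equivalence of $U$ with $U'$.

\begin{theorem}\label{model}\hfill
\begin{enumerate}
\item[(i)] If $\Theta$ is pure and $U$ is a completion of $W_\Theta$, then $T_{\Theta,U}$ is c.n.u., its minimal isometric dilation is $V_{\Theta,U}$, and its characteristic function is isomorphic to $\Theta$.
\item[(ii)] If $T$ is c.n.u., then $\Theta=\Theta_T$ is pure, and $T$ is unitarily equivalent to $T_{\Theta,U}$ for some completion $U$ of $W_\Theta$.
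\item[(iii)] For pure $\Theta$ and $\Theta'$, the models $T_{\Theta,U}$ and $T_{\Theta',U'}$ are unitarily equivalent if and only if $(\Theta,U)$ and $(\Theta',U')$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{geometry} to $V_{\Theta,U}$, with $D=J\cE_1$ and $K_0=\cE_2$. For $x\in\cE_1$ we have $Jx\in\cE_2$ if and only if $\|P_{\cE_2}\Theta x\|=\|x\|$. So the dilation is minimal exactly when $\Theta$ is pure. A reducing subspace containing $\cE_2$ and $J\cE_1$ contains $\FE\otimes\cE_2$ and the range of $J$. It therefore contains $R_\Theta$, and hence $R$. Thus $T_{\Theta,U}$ is c.n.u. Finally, the projection of $Jx$ onto $L_\infty(K_0)$ is $\Theta x$.

(ii) Let $V$ on $K$ be the minimal isometric dilation of $T$, and write $K=(\FE\otimes\cD_*)\oplus K_u$. The isometry of $\FE\otimes\cD$ onto $K\ominus H$ has the form $x\mapsto\Theta x\oplus Bx$, where $B$ intertwines the induced representation with $V|K_u$. Since $\|Bx\|=\|\Delta x\|$, the map $\Delta x\mapsto Bx$ identifies $R_\Theta$ with an invariant subspace of $K_u$ on which $V$ is $S_\Theta$. The subspace $R_\Theta^u$ reduces $V$. Put $R=K_u\ominus R_\Theta^u$ and $U=V|R$. Then $U$ is unitary and $W_\Theta\subseteq R$ is wandering. Let $R'$ be the reducing subspace generated by $W_\Theta$. The space $(\FE\otimes\cD_*)\oplus R_\Theta^u\oplus R'$ reduces $V$ and contains $\cD$ and $K_0$, so $R'=R$ by Lemma \ref{geometry}(ii). Thus $U$ is a completion and $T=T_{\Theta,U}$. Purity follows from the minimality of $V$, as in (i).

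(iii) Suppose the pairs are isomorphic. Let $Z$ be the direct sum of $I\otimes w_2$, $(I\otimes w_1)|R_\Theta^u$ and the given equivalence of $U$ with $U'$. Then $Z$ intertwines the two dilations. It agrees with $I\otimes w_1$ on $R^u_\Theta$ and on $W_\Theta$, hence on $R_\Theta$. So $ZJ=J'(I\otimes w_1)$, and $Z$ restricts to an equivalence of the models.

Conversely, by (i) an equivalence of the models extends to an equivalence $Z$ of the dilations. It respects the Wold decompositions, so $Z=(I\otimes w_2)\oplus Z_u$ with $w_2=Z|\cE_2$. It also carries the range of $J$ onto that of $J'$, and hence the wandering space $J\cE_1$ onto $J'\cE_1'$. Thus $ZJ=J'(I\otimes w_1)$ for a unitary module map $w_1$. The first component of this equation says that $(w_1,w_2)$ is an isomorphism. The second then gives $Z_u\Delta=\Delta'(I\otimes w_1)=(I\otimes w_1)\Delta$. So $Z_u$ agrees with $I\otimes w_1$ on $R_\Theta$. In particular it maps $R^u_\Theta$ onto $R^u_{\Theta'}$, and $Z_u|R$ is the required equivalence.
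\end{proof}

When $\Theta$ is predictable, the only completion is $R=0$, and $T_{\Theta,U}$ is the c.n.c.\ model of \cite{MS05}.

\section{Completions and Choice Sequences}

\subsection{The Projection $q$}

For a central projection $p$, let $f(p)$ be the smallest central projection that acts as the identity on the left of $Ep$. The map $f$ preserves order, and $\supp(E\otimes N)=f(\supp N)$ for every module $N$. Define
\begin{equation}\label{qdef}
q=\bigvee\{p:p\leq f(p)\}.
\end{equation}

\begin{lemma}\label{q}
We have $f(q)=q$. Thus $Eq=qEq$, and $Mq$ acts faithfully on the left of $Eq$. A module that carries a unitary representation has support at most $q$. Finally, $q=1$ if and only if $\varphi$ is injective.
\end{lemma}

\begin{proof}
If $p\leq f(p)$, then $p\leq f(q)$. Hence $q\leq f(q)$. Then $f(q)\leq f(f(q))$, so $f(q)\leq q$. If $R\cong E\otimes R$, then $\supp R=f(\supp R)$, so $\supp R\leq q$. Lastly, $q=1$ if and only if $f(1)=1$, which means that $\varphi$ is injective.
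\end{proof}

We fix a module $H_*$ of infinite multiplicity with support $q$. Then $E\otimes H_*$ also has infinite multiplicity and support $q$. Whenever $\supp N'\leq q$ we have $E\otimes N'=Eq\otimes N'$, so an operator $v:N\to E\otimes N'$ defines a normal completely positive map
\[
\Lambda_v(X)=v^*(X\otimes I)v,\qquad X\in\cL(Eq).
\]
For a positive $D\in\End(N)$, let $\cC(N,D)$ be the convex set of normal completely positive maps $\Lambda:\cL(Eq)\to B(N)$ such that $\Lambda(\varphi(a))=D\nu_N(a)$ for all $a\in M$. The next lemma is a form of Stinespring's theorem.

\begin{lemma}\label{step}
Suppose $\supp N\leq q$. Then $\cC(N,D)$ is not empty. It consists of the maps $\Lambda_v$, where $\supp N'\leq q$, $v\in\Hom(N,E\otimes N')$, $v^*v=D$ and $\partial(vN)=N'$. Two such pairs $(N',v)$ and $(N'',v')$ give the same map if and only if $v'=(I\otimes u)v$ for a unitary module map $u:N'\to N''$.
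\end{lemma}

\begin{proof}
Each such $\Lambda_v$ clearly lies in $\cC(N,D)$. By (F1) there is an isometry $v_0\in\Hom(N,E\otimes H_*)$, and $v=v_0D^{1/2}$ shows that the set is not empty.

Let $\Lambda\in\cC(N,D)$. Its minimal Stinespring representation is normal and acts on a separable space. It therefore embeds in the representation of $\cL(Eq)$ on $E\otimes H_*$, which is faithful and has infinite multiplicity. So $\Lambda=\Lambda_v$ for some $v:N\to E\otimes H_*$ with $v^*v=D$. Expanding $\|(\varphi(a)\otimes I)vh-v\nu_N(a)h\|^2$ and using $\Lambda\circ\varphi=D\nu_N$, we find that it vanishes. Hence $v$ is a module map, and we may take $N'=\partial(vN)$.

Finally, $\langle L_\xi^*vh,L_\eta^*vk\rangle=\langle h,\Lambda_v(\theta_{\xi,\eta})k\rangle$ for $\xi,\eta\in Eq$. So if $\Lambda_v=\Lambda_{v'}$, then $L_\xi^*vh\mapsto L_\xi^*v'h$ defines the required $u$. The converse is clear.
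\end{proof}

\subsection{Choice Sequences}

We borrow the following name from the theory of intertwining dilations \cite{CF78}, where sequences of successively chosen contractions play a similar role.

\begin{definition}
A \emph{choice sequence} for a module $W$ consists of modules $N_k$, $G_k$ and module maps
\[
\gamma_k:N_k\to G_k,\qquad v_k:N_k\to E\otimes N_{k+1}\qquad(k\geq0)
\]
such that $N_0=W$, $G_0=0$, and for every $k$:
\begin{enumerate}
\item[(i)] $C_kh:=\gamma_kh\oplus v_kh$ is an isometry of $N_k$ into $G_k\oplus(E\otimes N_{k+1})$;
\item[(ii)] $\partial(v_kN_k)=N_{k+1}$;
\item[(iii)] $G_{k+1}=(G_k\oplus(E\otimes N_{k+1}))\ominus C_kN_k$.
\end{enumerate}
Thus $G_k\subseteq E\otimes(N_1\oplus\cdots\oplus N_k)$. An \emph{equivalence} of choice sequences is a family of unitary module maps $u_k:N_k\to N_k'$ such that
\[
(I\otimes u_{k+1})v_k=v_k'u_k,\qquad (I\otimes(u_1\oplus\cdots\oplus u_k))\gamma_k=\gamma_k'u_k.
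\]
\end{definition}

\begin{theorem}\label{choice}\hfill
\begin{enumerate}
\item[(i)] Each completion of $W$ determines a choice sequence for $W$, and every choice sequence arises in this way. A unitary module map $u_0:W\to W'$ extends to a unitary equivalence of two completions if and only if it extends to an equivalence of their choice sequences.
\item[(ii)] $W$ has a completion if and only if $\supp W\leq q$. In that case all choice sequences are obtained, up to equivalence with $u_0=I$, by selecting for $k=0,1,2,\ldots$ an arbitrary contraction $\gamma_k\in\Hom(N_k,G_k)$ and then an arbitrary element $\Lambda_k=\Lambda_{v_k}$ of the nonempty set $\cC(N_k,I-\gamma_k^*\gamma_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $U$ on $R$ be a completion. Put $Y_0=0$, and let $Y_k$ be the closed span of the spaces $U(\xi_1)^*\cdots U(\xi_j)^*W$ with $1\leq j\leq k$. These are increasing submodules. They are orthogonal to $W$ because $W$ is wandering, and
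\begin{equation}\label{filtration}
Y_{k+1}=\partial\bigl(\tilde U^*(W\oplus Y_k)\bigr).
\end{equation}
For $k\geq1$ set
\[
N_k=Y_k\ominus Y_{k-1},\qquad G_k=(E\otimes Y_k)\ominus\tilde U^*(W\oplus Y_{k-1}).
\]
The isometry $\tilde U^*$ maps $N_k$ into $G_k\oplus(E\otimes N_{k+1})$. Let $\gamma_k$ and $v_k$ be its components. Conditions (i) and (iii) of the definition are immediate. Condition (ii) follows on projecting (\ref{filtration}) onto $N_{k+1}$.

The space $Y=\bigoplus_{k\geq0}N_k$ is coinvariant, so the invariant subspace it generates is reducing, and therefore equals $R$. Thus $U$ is the minimal isometric dilation of its compression to $Y$. That compression is determined by $\tilde U^*|Y$, whose restriction to $N_k$ is $C_k$. By the uniqueness of minimal dilations, an equivalence of choice sequences extends to an equivalence of completions. The converse holds because the construction above is canonical.

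Now start with a choice sequence, and put $Y_k=N_1\oplus\cdots\oplus N_k$ and $Y=\bigoplus_{k\geq0}N_k$. By induction,
\[
E\otimes Y_k=C_0N_0\oplus\cdots\oplus C_{k-1}N_{k-1}\oplus G_k.
\]
So the $C_k$ have orthogonal ranges, and together they define an isometric module map $C:Y\to E\otimes Y$ with range in $E\otimes(Y\ominus W)$. The coisometry $C^*$ defines a representation on $Y$, whose minimal isometric dilation $U$ is unitary and satisfies $\tilde U^*|Y=C$. Each $U(\xi)^*$ maps $Y$ into $Y\ominus W$, so $W$ is wandering. Condition (ii) of the definition gives (\ref{filtration}) by induction. Hence a reducing subspace that contains $W$ contains $Y$, and so is the whole space. Thus $U$ is a completion, and its choice sequence is the given one.

(ii) By Lemma \ref{q}, all the modules $N_k$ that come from a completion, including $W$, have support at most $q$. The remaining assertions follow by applying Lemma \ref{step} at each step.
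\end{proof}

Theorems \ref{model} and \ref{choice} together describe every c.n.u.\ representation by a pure function $\Theta$ and a sequence of freely chosen parameters $(\gamma_k,\Lambda_k)$.

\subsection{Extension to the Hardy Algebra}

A c.n.u.\ representation need not be absolutely continuous (see Section 6), but the ones we shall use are. The first of the next two lemmas belongs to the theory of \cite{MS11}; we include a short proof.

\begin{lemma}\label{ac1}
Let $V$ be an isometric representation on $K$. If $K$ is the closed span of the ranges of countably many bounded intertwiners from induced representations to $V$, then $V$ is absolutely continuous.
\end{lemma}

\begin{proof}
A weighted sum gives a single intertwiner $X:\FE\otimes N\to K$ with dense range. For $\varepsilon>0$ put $X_\varepsilon x=Xx\oplus\varepsilon x$. The range of $X_\varepsilon$ is closed, and it is invariant for the direct sum of $V$ and the induced representation. The restriction to this range is isometric and similar to an induced representation, so it is induced. It therefore has an ultraweakly continuous, completely contractive extension to $H^\infty(E)$. By continuity this extension is $b\mapsto X_\varepsilon(b\otimes I)X_\varepsilon^{-1}$. Hence
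\[
\|X(b\otimes I)x\|^2\leq\|b\|^2(\|Xx\|^2+\varepsilon^2\|x\|^2),\qquad b\in H^\infty(E),
\]
and likewise for matrices over $H^\infty(E)$. Letting $\varepsilon\to0$, we see that $\pi(b)Xx=X(b\otimes I)x$ defines a completely contractive representation of $H^\infty(E)$ that extends $V$. Its coefficients at vectors in the range of $X$ are ultraweakly continuous. Since that range is dense, $\pi$ is ultraweakly continuous.
\end{proof}

\begin{lemma}\label{ac2}
Let $U$ be a completion of $W_\Theta$. Suppose that for some $k\geq1$ its choice sequence satisfies $k\|\gamma_k\|<1$ and $\gamma_j=0$ for all $j\neq k$. Then $T_{\Theta,U}$ is absolutely continuous.
\end{lemma}

\begin{proof}
For $j\neq k$ we have $\tilde U^*N_j\subseteq E\otimes N_{j+1}$. In particular $N_j$ is wandering for $j>k$. Let $A$ be the closed span of the spaces $L_\infty(N_j)$, $j>k$, and let $P$ be the projection onto $R\ominus A$. Since $A$ is invariant, $P=P\tilde U(I\otimes P)\tilde U^*$. So the numbers $c_j=\|P|N_j\|$, which vanish for $j>k$, satisfy $c_0\leq c_1\leq\cdots\leq c_k$ and
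\[
c_k\leq\|\gamma_k\|\,\|P|(N_1\oplus\cdots\oplus N_k)\|\leq k\|\gamma_k\|c_k.
\]
Hence all the $c_j$ vanish. Thus $A$ contains every $N_j$, and $A=R$.

The space $R_\Theta^u$ is the closure of the range of the intertwiner $P_{R^u_\Theta}\Delta$. So Lemma \ref{ac1} applies to $V_{\Theta,U}$. By ultraweak continuity $H(\Theta,U)$ is coinvariant for the extension to $H^\infty(E)$, and compressing to it completes the proof.
\end{proof}

\section{The Representations with a Given Characteristic Function}

\begin{definition}
A central projection $p\leq q$ is \emph{unbranched} if the left action $M\to\cL(pEq)$ is surjective. Otherwise it is \emph{branched}.
\end{definition}

Central subprojections of an unbranched projection are unbranched, as one sees by passing to a corner.

\subsection{A Single Step}

In this subsection $N$ is a module with support $p\leq q$, $Q=\End(N)$ and $\cC(N)=\cC(N,I)$. Each $\Lambda\in\cC(N)$ satisfies $\Lambda(X)=\Lambda(\varphi(p)X\varphi(p))$, so we may regard it as a map on $\cL(pEq)$. The unitary group of $Q$ acts on $\cC(N)$ by $\Lambda\mapsto w^*\Lambda(\cdot)w$, and the word \emph{orbit} will refer to this action.

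\begin{lemma}\label{unbranched}
If $p$ is unbranched, then $\cC(N)$ has exactly one element. The pair $(N',v)$ that corresponds to it in Lemma \ref{step} satisfies $vN=pE\otimes N'$ and $\supp N'=\rsupp(pEq)$.
\end{lemma}

\begin{proof}
The condition $\Lambda\circ\varphi=\nu_N$ determines $\Lambda$. The space $pE\otimes N'$ contains $vN$, and it is spanned by the vectors $\xi\otimes L_\eta^*vh=(\theta_{\xi,\eta}\otimes I)vh$ with $\xi,\eta\in pEq$. Since $\theta_{\xi,\eta}=\varphi(a)$ for some $a\in Mp$, such a vector equals $v\nu_N(a)h$. So $vN=pE\otimes N'$.

Let $c$ be a central projection. Right multiplication by $c$ on $pEq$ equals $\varphi(a)$ for a unique $a\in Mp$, and $(I\otimes\nu_{N'}(c))v=v\nu_N(a)$. Since $\partial(vN)=N'$, it follows that $\nu_{N'}(c)=0$ if and only if $a=0$, that is, if and only if $pEqc=0$.
\end{proof}

When $p$ is branched we need invariants that separate orbits. The basic one takes its values among the projections of $Q$.

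\begin{lemma}\label{delta}
Suppose $p$ is branched. There is a map $\delta$ from $\cC(N)$ to the projections of $Q$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta(w^*\Lambda w)=w^*\delta(\Lambda)w$ for every unitary $w\in Q$.
\item[(ii)] Let $(e_n)$ be a finite or infinite sequence of mutually orthogonal projections in $Q$, each with central support $I$. Then there are nonzero projections $s_n\leq e_n$ in $Q$ such that $\sum_{n\in A}s_n$ is a value of $\delta$ for every set $A$ of indices, including the empty set.
\end{enumerate}
In particular, $\cC(N)$ has at least two orbits.
\end{lemma}

\begin{proof}
Let $N_*=pE\otimes H_*$, a module of infinite multiplicity with support $p$. On it consider the von Neumann algebras
\[
\cA=I\otimes\End(H_*)\subseteq\cB=\End(N_*).
\]
By (F2) their commutants are $\cL(pEq)\otimes I$ and $\varphi(M)\otimes I$. Since $p$ is branched, $\cA\neq\cB$.

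Let $\cX=\Hom(N,N_*)$. For $u\in\cX$ let $[u]$ be the ultraweak closure of $\cA u$, and put
\[
\cJ(u)=\{b\in Q:\cX b\subseteq[u]\}.
\]
This is an ultraweakly closed left ideal of $Q$. By Lemma \ref{step}, every element of $\cC(N)$ is $\Lambda_v$ for an isometry $v\in\cX$, and $\Lambda_v=\Lambda_{v'}$ implies $\cA v=\cA v'$. We may therefore define $\delta$ by
\[
\cJ(v)=Q(I-\delta(\Lambda_v)).
\]
Since $w^*\Lambda_vw=\Lambda_{vw}$ and $\cJ(vw)=\cJ(v)w$, (i) holds. We prove (ii) in three steps.

\emph{Step 1.} The algebra $\cA$ contains a sequence of isometries $t_n$ with orthogonal ranges. If $u_n\in\cX$ and $\sum u_n^*u_n=I$, then $v=\sum t_nu_n$ converges strongly to an isometry in $\cX$. Since $t_n^*v=u_n$, the space $[v]$ is the ultraweakly closed span of the $[u_n]$. We call $v$ the \emph{join} of the $u_n$. Choose a sequence $(u_n)$ with ultraweakly dense span in $\cX$, scaled so that $\sum u_n^*u_n\leq I$. Adjoin to it $v_0(I-\sum u_n^*u_n)^{1/2}$, where $v_0\in\cX$ is any isometry. The join is an isometry $v_*$ with $[v_*]=\cX$.

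\emph{Step 2.} Let $e\in Q$ be a projection with central support $I$. We claim that there is a partial isometry $u\in\cX$ with $0\neq u^*u\leq e$ and $\cJ(u)=0$.

The range of $g=v_*ev_*^*\in\cB$ is a module with support $p$, so $g$ has central support $I$ in $\cB$. Choose a normal state of $\cB$ with support $g$. Its GNS representation $\pi$, with cyclic vector $x_0$, is faithful and normal, and $\pi(g)$ is the projection onto $\overline{\pi(\cB)'x_0}$. Since $\pi(\cA)\neq\pi(\cB)$, these two von Neumann algebras do not have the same invariant subspaces. So there is a vector $x$ with
\begin{equation}\label{sep}
\pi(\cB)x\not\subseteq\overline{\pi(\cA)x}.
\end{equation}
Define $g'\in\cB$ by letting $\pi(g')$ be the projection onto $\overline{\pi(\cB)'x}$. We now use a theorem of Murray and von Neumann \cite[Theorem 7.2.12]{KR86}: for a von Neumann algebra $\mathcal{R}$ and vectors $x,x_0$, if $\overline{\mathcal{R}x}\precsim\overline{\mathcal{R}x_0}$ in $\mathcal{R}'$, then $\overline{\mathcal{R}'x}\precsim\overline{\mathcal{R}'x_0}$ in $\mathcal{R}$. As $x_0$ is cyclic, it gives $g'\precsim g$. Composing $v_*$ with a partial isometry that implements this, we obtain a partial isometry $u_0\in\cX$ with $u_0u_0^*=g'$ and $s_0:=u_0^*u_0\leq e$.

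Because $[u_0]\subseteq\cX s_0$ and $\cX$ contains an isometry, $\cJ(u_0)=Qs'$ for some projection $s'\leq s_0$. Suppose $s'=s_0$. Then $\cB u_0\subseteq\cX s_0\subseteq[u_0]$, so $\cB g'$ lies in the ultraweak closure of $\cA g'$. Since $\pi(g')x=x$, this contradicts (\ref{sep}). Hence $s=s_0-s'$ is not zero. Put $u=u_0s$. As $u_0s'\in\cX s'\subseteq[u_0]$, we have $u\in[u_0]$. Therefore $\cJ(u)\subseteq Qs'\cap Qs=0$, which proves the claim.

\emph{Step 3.} Apply Step 2 to each $e_n$, obtaining $u_n$ and $s_n=u_n^*u_n$. Given $A$, let $s=\sum_{n\in A}s_n$, and let $v$ be the join of $v_*(I-s)$ and the $u_n$ with $n\in A$. Then $\cX(I-s)\subseteq[v]$, so $I-s\in\cJ(v)$. If $b\in\cJ(v)$ and $n\in A$, then $\cX bs_n\subseteq[v]s_n\subseteq[u_n]$, so $bs_n=0$. Hence $\cJ(v)=Q(I-s)$, that is, $\delta(\Lambda_v)=s$.

For the last assertion, apply (ii) to the single projection $I$.
\end{proof}

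\begin{proposition}\label{orbits}
If $p$ is branched, then $\cC(N)$ has at least $2^{\aleph_0}$ orbits.
\end{proposition}

\begin{proof}
Call a real function on $\cC(N)$ an \emph{invariant} if it is constant on orbits. An invariant that is continuous and non-constant on some line segment takes $2^{\aleph_0}$ values. We first treat the three cases in which $Q$ is a factor.

Suppose $Q$ is finite dimensional. Averaging over its unitary group produces a fixed point $\Lambda_0\in\cC(N)$. By Lemma \ref{delta} there is another point $\Lambda_1$. The invariant $\Lambda\mapsto\|\Lambda-\Lambda_0\|$ is continuous and non-constant on the segment that joins them.

Suppose $Q$ is of type II$_1$, with trace $\tau$. Apply Lemma \ref{delta} to an infinite orthogonal sequence of nonzero projections. Every subsum of the convergent positive series $\sum\tau(s_n)$ is a value of the invariant $\tau\circ\delta$, and there are $2^{\aleph_0}$ distinct subsums.

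Suppose $Q$ is an infinite factor. Then $N$ has infinite multiplicity, so by (F1) there is a unitary module map $v:N\to pE\otimes H_*$. The map $\Lambda_0=\Lambda_v$ is multiplicative on $\cL(pEq)$. Hence the norm continuous invariant
\[
\mu(\Lambda)=\sup\{\|\Lambda(X^2)-\Lambda(X)^2\|:X=X^*\in\cL(pEq),\ \|X\|\leq1\}
\]
vanishes at $\Lambda_0$. By Lemma \ref{delta} there is a point $\Lambda_1\neq\Lambda_0$. If $\mu$ vanished both at $\Lambda_1$ and at $(\Lambda_0+\Lambda_1)/2$, we would have $(\Lambda_1(X)-\Lambda_0(X))^2=0$ for all self-adjoint $X$, which is false. So $\mu$ is not constant on the segment.

Now let $Q$ be arbitrary. Suppose that $c\Lambda_1(\cdot)c^\perp\neq0$ for some $\Lambda_1\in\cC(N)$ and some central projection $c\in Q$. The invariant $\Lambda\mapsto\|c\Lambda(\cdot)c^\perp\|$ is then non-constant on the segment from $c\Lambda_1c+c^\perp\Lambda_1c^\perp$ to $\Lambda_1$, and we are done.

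We may thus assume that the range of every $\Lambda\in\cC(N)$ commutes with the center of $Q$. Then for each partition of $I$ into central projections $c_i$ we have $\cC(N)=\prod_i\cC(c_iN)$, and the set of orbits is the corresponding product of nonempty sets of orbits. Take a maximal orthogonal family of nonzero central projections $c_i$ for which $\cC(c_iN)$ is a single point, and let $c=I-\sum c_i$. Since $\cC(N)$ is not a single point, $c\neq0$. If $0\neq c'\leq c$ is central, then $\cC(c'N)$ is not a single point. So $\supp(c'N)$ is branched by Lemma \ref{unbranched}, and $\cC(c'N)$ has at least two orbits by Lemma \ref{delta}. If $c$ dominates a minimal central projection $c'$, we apply the factor case to $c'N$. If not, $c$ is the sum of an infinite sequence of nonzero central projections, each of which contributes at least two orbits to the product.
\end{proof}

\subsection{The Main Theorem}

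For a central projection $z\leq q$ define
\begin{equation}\label{zhat}
z_0=z,\qquad z_{k+1}=\rsupp(z_kEq),\qquad\hat z=\bigvee_{k\geq0}z_k\leq q.
\end{equation}

\begin{lemma}\label{ab}
The projection $\hat z$ is unbranched if and only if the following two conditions hold for every $k\geq0$:
\begin{enumerate}
\item[$(a_k)$] $z_k$ is unbranched;
\item[$(b_k)$] $z_k(1-z_{j-1})Ez_j=0$ for $1\leq j\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\hat z$ is unbranched. Then $(a_k)$ holds. Put $p=z_k(1-z_{j-1})$, and let $\xi\in pEq$ and $\eta\in z_{j-1}Eq$. On $\hat zEq$ we have $\theta_{\xi,\eta}=\varphi(a)$ for some $a$, so $\theta_{\xi,\eta}=\varphi(p)\varphi(a)\varphi(z_{j-1})=0$. Thus $\xi$ is annihilated on the right by all inner products of elements of $z_{j-1}Eq$. These span an ultraweakly dense ideal of $Mz_j$, so $\xi z_j=0$. This is $(b_k)$.

Conversely, assume all the conditions. The projections $y_k=z_k\prod_{i<k}(1-z_i)$ are orthogonal and unbranched, and their sum is $\hat z$. Let $r_k=\rsupp(y_kEq)\leq z_{k+1}$. For $i<k$, condition $(b_k)$ gives $y_kEz_{i+1}=0$, so $r_kr_i=0$. Hence $y_kEq=(\hat zEq)r_k$, and this submodule reduces every $X\in\cL(\hat zEq)$. On it $X=\varphi(a_k)$ with $a_k\in My_k$. Moreover $\|a_k\|\leq\|X\|$, because $Mq$ acts faithfully on $Eq$. So $X=\varphi(\sum a_k)$.
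\end{proof}

\begin{theorem}\label{main}
Let $\Theta$ be a pure characteristic function, let $z=\supp W_\Theta$, and let $q$ and $\hat z$ be given by (\ref{qdef}) and (\ref{zhat}). Let $n(\Theta)$ be the number of unitary equivalence classes of c.n.u.\ representations of $E$ whose characteristic function is isomorphic to $\Theta$.
\begin{enumerate}
\item[(i)] If $z\not\leq q$, then $n(\Theta)=0$.
\item[(ii)] If $z\leq q$ and $\hat z$ is unbranched, then $n(\Theta)=1$.
\item[(iii)] If $z\leq q$ and $\hat z$ is branched, then $n(\Theta)=2^{\aleph_0}$.
\end{enumerate}
The same assertions hold if one counts only the c.n.u.\ representations that extend to ultraweakly continuous, completely contractive representations of $H^\infty(E)$.
\end{theorem}

\begin{proof}
By Theorem \ref{model}, the representations in question are the models $T_{\Theta,U}$. So (i) follows from Theorem \ref{choice}(ii). Assume from now on that $z\leq q$, and consider choice sequences for $W_\Theta$.

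Suppose that $(a_j)$ holds and $\gamma_j=0$ for all $j<k$. By Lemmas \ref{step} and \ref{unbranched}, the pairs $(N_{j+1},v_j)$ with $j<k$ are then determined one after another up to unitary equivalence, and
\[
\supp N_j=z_j\quad(j\leq k),\qquad G_k=\bigoplus_{j=1}^k(1-z_{j-1})E\otimes N_j.
\]
By (F1), $\Hom(N_k,G_k)=0$ exactly when $z_k$ annihilates $G_k$. So in this situation
\begin{equation}\label{hom}
\Hom(N_k,G_k)=0\quad\text{if and only if $(b_k)$ holds.}
\end{equation}

Let $\hat z$ be unbranched. By Lemma \ref{ab}, (\ref{hom}) and induction, every $\gamma_k$ vanishes, and any two choice sequences are equivalent with $u_0=I$. Theorems \ref{choice} and \ref{model} give $n(\Theta)=1$. The representation is absolutely continuous by Lemma \ref{ac2}.

Let $\hat z$ be branched. By Theorems \ref{model}(iii) and \ref{choice}(i), equivalent models have equivalent choice sequences, where now $u_0$ need not be $I$. So it suffices to find $2^{\aleph_0}$ mutually inequivalent choice sequences that satisfy the hypothesis of Lemma \ref{ac2}. By Lemma \ref{ab} there are two cases.

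Suppose first that some $(a_k)$ fails, and take the least such $k$. Fix the initial part of a choice sequence, up to $N_k$, with $\gamma_j=0$ for $j<k$. Then $\supp N_k=z_k$ is branched. For each $\Lambda\in\cC(N_k)$, Theorem \ref{choice}(ii) lets us continue the sequence with $\Lambda_k=\Lambda$ and with all $\gamma_j=0$. An equivalence between the sequences obtained from $\Lambda$ and $\Lambda'$ gives $\Lambda=u_k^*\Lambda'u_k$, with $u_k$ a unitary in $\End(N_k)$. Proposition \ref{orbits} now supplies the required family.

Suppose next that all the $(a_j)$ hold and some $(b_k)$ fails. Again take $\gamma_j=0$ for $j<k$. By (\ref{hom}) we may choose $\gamma_k$ to have any norm in $(0,1/k)$, and then continue with $\gamma_j=0$ for $j>k$. Equivalences preserve $\|\gamma_k\|$, so different norms give inequivalent sequences.

Finally, $n(\Theta)\leq2^{\aleph_0}$. Indeed, a normal representation of $M$ on a separable space is determined by countably many operators, and $T$ is determined by one more.
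\end{proof}

In particular, we can say for which correspondences each half of the Sz.-Nagy--Foia\c{s} theorem survives.

\begin{corollary}\label{global}\hfill
\begin{enumerate}
\item[(i)] Every pure characteristic function is isomorphic to the characteristic function of a representation if and only if $\varphi$ is injective.
\item[(ii)] The characteristic function is a complete unitary invariant for the c.n.u.\ representations of $E$ if and only if the left action $M\to\cL(Eq)$ is surjective.
\item[(iii)] The map $T\mapsto\Theta_T$ induces a bijection from the classes of c.n.u.\ representations onto the classes of pure characteristic functions if and only if $\varphi$ is an isomorphism of $M$ onto $\cL(E)$.
\end{enumerate}
Each assertion remains true for absolutely continuous representations.
\end{corollary}

\begin{proof}
For any module $W$, the zero map $\FE\otimes W\to\{0\}$ is a pure characteristic function with innovation module $W$. So every central projection occurs as $z$. By Theorem \ref{main}, the property in (i) is equivalent to $q=1$, and Lemma \ref{q} applies. The property in (ii) holds if and only if $\hat z$ is unbranched for all $z\leq q$, that is, if and only if $q$ is unbranched. Part (iii) combines (i) and (ii).
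\end{proof}

\section{Examples: Factors, Crossed Products and Graphs}

Suppose first that $M$ is a factor and $E\neq0$. Then $q=1$, and $z=\hat z=1$ unless $\Theta$ is predictable. Theorem \ref{main} therefore takes the following form.

\begin{corollary}\label{factor}
Let $M$ be a factor and let $E\neq0$. Every pure characteristic function is isomorphic to that of an absolutely continuous c.n.u.\ representation. If $\varphi(M)=\cL(E)$, every c.n.u.\ representation is determined by its characteristic function. If $\varphi(M)\neq\cL(E)$, then every c.n.u.\ representation that is not c.n.c.\ shares its characteristic function with $2^{\aleph_0}$ inequivalent absolutely continuous c.n.u.\ representations.
\end{corollary}

The second alternative covers row contractions of length $2\leq d\leq\infty$. It shows that the c.n.c.\ hypothesis of \cite{P89,MS05} cannot be weakened there, even among ultraweakly continuous representations of the Hardy algebra, unless the function is supplemented.

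Next let $\alpha$ be an injective, unital, normal endomorphism of an arbitrary $M$, and let $E={}_\alpha M$. Then $H^\infty(E)$ is the analytic crossed product $M\rtimes_\alpha\mathbb{Z}_+$ considered in \cite[Section 6]{MS05}. Here $\cL(E)=M$, $\varphi=\alpha$ and $q=1$, so every pure $\Theta$ occurs. The projection $z_{k+1}$ is the central support of $\alpha(z_k)$, and $\Theta$ determines its c.n.u.\ representation if and only if
\[
\alpha(M\hat z)=\alpha(\hat z)M\alpha(\hat z).
\]
This holds for every $\Theta$ exactly when $\alpha$ is an automorphism.

Finally let $(G^0,G^1,r,s)$ be a countable graph. Let $M=\ell^\infty(G^0)$, and let $E$ be the graph correspondence, with $(a\xi b)(e)=a(r(e))\xi(e)b(s(e))$. Central projections are sets of vertices, and $f(A)=r(s^{-1}(A))$. So $q$ consists of the vertices $r(e_1)$, where $e_1e_2\cdots$ is an infinite path, meaning that $s(e_i)=r(e_{i+1})$ for all $i$. For $z\subseteq q$, the set $\hat z$ consists of all vertices on the infinite paths with $r(e_1)\in z$. The algebra $\cL(\hat zEq)$ is the product, over $v\in q$, of the algebras $B(\ell^2(r^{-1}(\hat z)\cap s^{-1}(v)))$. Hence $\hat z$ is unbranched if and only if both $r$ and $s$ are injective on the set of edges that occur in those paths.

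All three cases of Theorem \ref{main} can occur for one graph. Take vertices $0,1,2$, a loop $\ell$ at $1$, and one more edge $e$, with $s(e)=1$ and $r(e)=2$. Then $q=\{1,2\}$. Let $\Theta_i$ be the zero map from $\FE\otimes\mathbb{C}_i$ to $\{0\}$, where $\mathbb{C}_i$ is the one-dimensional module at the vertex $i$. We find
\[
n(\Theta_0)=0,\qquad n(\Theta_1)=1,\qquad n(\Theta_2)=2^{\aleph_0}.
\]
The last family can be written down. In a completion of $\mathbb{C}_2$, the edge $e$ identifies the spaces at $1$ and $2$, and the loop acts as a unitary operator for which the unit vector of $\mathbb{C}_2$ is $*$-cyclic. So the models are indexed by the probability measures $m$ on the circle. The model space is $L^2(m)$ at the vertex $1$ and $L^2(m)\ominus\mathbb{C}1$ at the vertex $2$. The loop acts as multiplication by the coordinate function, and $e$ acts as the orthogonal projection. When $m$ is a point mass the model is c.n.u.\ but not absolutely continuous, since the powers of $T_\ell$ tend to zero ultraweakly while their images do not.

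\begin{conclremarks}\hfill
\begin{enumerate}
\item[(i)] For the function $\Theta_2$ every $z_k$ is unbranched, so there is only one choice sequence with all $\gamma_k=0$. The whole of the non-uniqueness is carried by the $\gamma_k$. A criterion that examines the steps of the extension one at a time would therefore give the wrong answer, and this is why Theorem \ref{main} involves $\hat z$.
\item[(ii)] The only part of a representation that Theorem \ref{model} leaves aside is its unitary summand, which has no defect spaces and so is invisible to the characteristic function.
\item[(iii)] Lemma \ref{ac2} gives a sufficient condition for absolute continuity, which is all that the count requires. We have not characterized the choice sequences whose models are absolutely continuous.
\end{enumerate}
\end{conclremarks}

\end{document}
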